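# Triad complexes of Moufang hexagons and a one-relator amalgam

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gramlich, Horn, Pasini and Van Maldeghem proved that four geometries attached to the split Cayley hexagon are simply connected, with one exception over $\mathbb F_2$. Three of these geometries were defined only over perfect fields of characteristic 2. We define corresponding complexes for every Moufang hexagon and determine their fundamental groups. We also show that the group generated by the root groups of any Moufang hexagon, in particular $G_2(K)$ for any field $K$, is an amalgamated product of two subgroups modulo a single commutator.

## 1. Introduction

### Known results

The paper [GHPV] studies four rank 3 geometries on the points of the split Cayley hexagon $\mathsf H(K)$.

If $K$ is perfect of characteristic 2, then $\mathsf H(K)$ embeds in the symplectic space $\mathsf W(5,K)$. The geometries $\Gamma_0,\Gamma_1,\Gamma_2$ consist of the points, the non-symplectic lines, and certain nonsingular planes: all of them for $\Gamma_0$, those containing no hexagon line for $\Gamma_1$, and those containing a hexagon line for $\Gamma_2$. For arbitrary $K$, the geometry $\Gamma_3$ consists of the points, ideal lines and ideal planes of $\mathsf H(K)$.

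By [GHPV, Theorem 2.4], all four are simply connected, except for $\Gamma_1$ over $\mathbb F_2$. The proof for $\Gamma_2$ over $\mathbb F_2$ is by computer. As a consequence, for $K$ perfect of characteristic 2, the group $G_2(K)$ is the universal completion of a "fused amalgam" of four stabilisers [GHPV, Theorem 3.13].

Two of these results extend within classical geometry: $\Gamma_0$ to other symplectic spaces (Blok and Hoffman [BH]), and $\Gamma_3$ to other hyperplane complements in dual polar spaces (see McInroy and Shpectorov [MS] and the work cited there). The result on $\Gamma_3$ was also obtained by Baumeister, Shpectorov and Stroth, as reported in [GHPV]. Cohen, Cuypers and Gramlich [CCG] found a different, rank 4 amalgam for $G_2(K)$ when $|K|\ge3$. I know of no extension of the results on $\Gamma_1,\Gamma_2$ to other fields, or of those on $\Gamma_1,\Gamma_2,\Gamma_3$ to other hexagons.

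### New results

By Tits and Weiss [TW], every Moufang hexagon $\Delta$ comes from a hexagonal system $(J,K)$, that is, an anisotropic cubic norm structure $J$ over a field $K$. We name the two types so that the points of a line are parametrised by $J\cup\{\infty\}$ and the lines through a point by $K\cup\{\infty\}$. The case $J=K$ is $\mathsf H(K)$. The other cases belong to groups of type ${}^3D_4$, ${}^6D_4$, $E_6$, ${}^2E_6$, $E_8$ and mixed type $G_2$.

Distances are measured in the incidence graph, and *opposite* means at distance 6. A *triad* is a set of three pairwise opposite points. A *centre* of a triad is a line at distance 3 from all three points. We define four 2-dimensional simplicial complexes whose vertices are the points of $\Delta$.

| Complex | Edges | Faces |
|---|---|---|
| $X_0$ | opposite pairs | all triads |
| $X_1$ | opposite pairs | triads that do not have exactly one centre |
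| $X_2$ | opposite pairs | triads that have a centre |
| $X_3$ | pairs at distance 4 | triples of alternate points of an apartment |

Whenever $\Gamma_i$ is defined, $\pi_1(X_i)\cong\pi_1(\Gamma_i)$ (Lemma 2).

Write $J^\times=J\setminus\{0\}$. Let $\Pi(J)$ be the group with generators $\sigma(x)$, $x\in J^\times$, and relations
$$\sigma(\lambda x)=\sigma(x),\qquad \sigma(x)^2=1,\qquad \sigma(x)\sigma(x-y)\sigma(y)=\sigma\big((x^{-1}-y^{-1})^{-1}\big)\tag{1}$$
for $\lambda\in K^\times$ and $x\ne y$. Let $\Pi^+(J)$ be its subgroup of words of even length.

**Theorem A.** *Let $\Delta$ be the Moufang hexagon of any hexagonal system $(J,K)$.*

1. *$X_0$ is simply connected.*
2. *$X_1$ is simply connected unless $J=K=\mathbb F_2$.*
3. *$\pi_1(X_2)\cong K^\times/K^{\times2}$.*
4. *$\pi_1(X_3)\cong\Pi^+(J)$. This group is trivial if and only if $J=K$. If $J$ is a cubic field extension of $K$, it is isomorphic to $J^\times/K^\times$.*

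Thus $\Gamma_2$ is simply connected because every element of a perfect field of characteristic 2 is a square. Simple connectivity of $X_3$ characterises the split Cayley hexagons among the $\Delta$. For the hexagon of ${}^3D_4(q)$, the group $\pi_1(X_3)$ is cyclic of order $q^2+q+1$.

Let $G$ be the group generated by the root groups of $\Delta$. Let $U_i$, $i\in\mathbb Z/12$, be the root groups of an apartment in cyclic order, with the long ones at even indices. Put
$$P_k=\langle U_{k-3},\dots,U_{k+3}\rangle,\qquad S_i=\langle U_i,U_{i+6}\rangle .$$
A *reflection* in $S_i$ is an element that stabilises the apartment and interchanges $U_i$ and $U_{i+6}$.

**Theorem B.** *Choose reflections $m_0\in S_0\le P_3$ and $m_3\in S_3\le P_0$. For every Moufang hexagon,*
$$G\;\cong\;\big(P_0*_{U_0U_1U_2U_3}P_3\big)\big/\langle\!\langle\,[m_0,m_3]\,\rangle\!\rangle .$$

For $G=G_2(K)$, each factor is a five-dimensional unipotent group extended by $\mathrm{SL}_2(K)$. Compared with [GHPV, Theorem 3.13], there is no condition on the field and no fusion. The classical presentations of Steinberg and Tits contain the whole unipotent group $U_1\cdots U_6$ for every choice of six consecutive roots; here some of its commutator relations have to be derived.

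The only case of Theorem A that we take from [GHPV] is part 2 for $\mathsf H(\mathbb F_4)$. In particular, we obtain a computer-free proof for $\Gamma_2$ over $\mathbb F_2$. The exception in part 2 is necessary: a computation in [GHPV] gives a threefold universal cover.

## 2. Preliminaries

Fix an apartment $\Sigma=(x_i)_{i\in\mathbb Z/12}$, with $x_i$ a line for even $i$. Let $U_i$ be the root group of the path $x_{i-3},\dots,x_{i+3}$. It fixes all neighbours of $x_{i-2},\dots,x_{i+2}$, and it is sharply transitive on the neighbours of $x_{i\pm3}$ other than $x_{i\pm2}$.

Write $U_{[i,j]}=\langle U_i,\dots,U_j\rangle$. Let $T$ be the pointwise stabiliser of $\Sigma$ in $G$, and put $T_i=T\cap S_i$. We use the following standard facts; see [TW], [VM] and [AB, Chapter 7].

**(F1)** The group $G$ is transitive on apartments. A reflection in $S_i$ acts on indices by $j\mapsto 2i+6-j$. The group $P_k$ is transitive on the vertices at any given distance from $x_k$, and
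$$P_k=U_{[k-2,k+2]}\rtimes S_{k+3},\quad G_{x_k}=P_kT,\quad P_k\cap T=T_{k+3},\quad G_{x_0}\cap G_{x_3}=U_{[0,3]}T .$$

**(F2)** [TW, (16.8)] There are parametrisations $u_i$ of $U_i$, by $J$ for odd $i$ and by $K$ for even $i$, such that
$$[u_2(t),u_6(s)]=u_4(ts),\qquad [u_1(a),u_6(t)]=u_2(-t\nu(a))\,u_3(ta^\#)\,u_4(t^2\nu(a))\,u_5(-ta).\tag{2}$$
Here $\nu$ is the norm and $a^{\#\#}=\nu(a)a$. Also $[U_i,U_{i\pm1}]=[U_i,U_{i\pm3}]=1$ for all $i$, and $[U_i,U_{i\pm2}]=1$ for even $i$. In general $[U_i,U_j]\le U_{[i+1,j-1]}$ for $i<j<i+6$. By conjugation, (2) holds in suitable parametrisations after any symmetry of the indices from (F1).

**(F3)** The group $U_0$ is central in $P_0$, so it fixes every vertex at distance at most 3 from $x_0$. We write $U_M$ for the corresponding group of *axial elations* of a line $M$.

If $M,N$ are opposite lines, then $\langle U_M,U_N\rangle$ fixes each point at distance 3 from both, and is transitive on the lines through that point. Hence a line at distance 3 from two such points lies in the orbit of $M$, and so is at distance 3 from all of them. This is Ronan's *regulus property*.

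**(F4)** The group $S=\langle U_i: i\text{ even}\rangle$ is $\mathrm{SL}_3(K)$, with the $U_i$ as elementary subgroups. Monomial matrices stabilise $\Sigma$. Diagonal matrices act on the short root groups by scalars, and $T_0$ induces every scalar on $U_5$.

The $S$-translates of $\Sigma$ form a subhexagon $\Delta_0$. Its points are the points $\langle v\rangle$ and the lines $\langle f\rangle$ of $\mathrm{PG}(2,K)$. Its lines are the flags $(v,f)$, where $f(v)=0$. The axial elations of $(v,f)$ are the transvections $1+t\,v\otimes f$.

**(F5)** [TW, Chapter 32], [DW] The points of $x_2$ can be labelled by $J\cup\{\infty\}$, with $x_3=\infty$ and $x_1=0$, so that $U_5$ induces the translations and some element of $G$ induces $x\mapsto-x^{-1}$. Here $x^{-1}=x^\#/\nu(x)$. We transfer these coordinates to other lines using $G$.

We write $\mathcal U_j$ for the quadratic operator of $j$ in the Jordan division algebra $J$. Every $j\in J\setminus K$ generates a cubic field extension of $K$ [TW, Chapter 30].

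**Lemma 1.** *Let $\Lambda$ be a complete multipartite graph with at least three parts, contained in a 2-complex $X$. If all triangles of $\Lambda$ are null-homotopic in $X$, then so are all its cycles. Hence attaching a cone over $\Lambda$ does not change $\pi_1(X)$.*

*Proof.* The clique complex of $\Lambda$ is a join of at least three nonempty discrete sets, so it is simply connected. ∎

Since $\Delta$ has girth 12, *three points pairwise at distance 4 form a face of $X_3$ if and only if no point is collinear with all three.*

**Lemma 2.** *Whenever $\Gamma_i$ is defined, $\pi_1(\Gamma_i)\cong\pi_1(X_i)$.*

*Proof.* The flag complex of $\Gamma_i$ is its point-line incidence graph with a cone over each plane residue. The collinearity graph of a plane is complete multipartite with at least three parts. So $\pi_1(\Gamma_i)$ is the fundamental group of the collinearity graph of $\Gamma_i$ modulo the triangles lying in a line or a plane.

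Suppose $i\le2$. The collinearity graph of $\Gamma_i$ is then the opposition graph. A hexagon line $M$ is a centre of $\{a,b,c\}$ exactly when $\langle a,b,c\rangle\subseteq M^\perp$. Thus a triad has more than one centre exactly when it spans a line. If it spans a plane, a centre is a hexagon line in $\langle a,b\rangle^\perp$ through the radical of that plane. Such a line exists exactly when the plane contains a hexagon line [GHPV, proof of Proposition 2.5].

For $i=3$, the triangles spanning an ideal plane are the faces of $X_3$. The triangles in an ideal line are null-homotopic in $X_3$ by Lemma 4 below. ∎

## 3. The presentation

Given a homomorphism $\pi:E\to G$, call a subgroup of $E$ *faithful* if $\pi$ is injective on it.

**Proposition 3.** *Let $V_i\le E$ be subgroups with $\pi(V_i)=U_i$. Suppose that $V_{[k-3,k+3]}$ is faithful for $k=0,3,6,9$. Then the group generated by all the $V_i$ is faithful.*

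*Proof.* Put $\tilde S_i=\langle V_i,V_{i+6}\rangle$. The hypothesis is invariant under $i\mapsto-i$ and $i\mapsto6-i$.

**Step 1: the long root groups.** Any two non-opposite even indices, together with the indices between them, lie in one of the four given intervals. So the even $V_i$ satisfy the Steinberg relations of $\mathrm{St}_3(K)$.

By Steinberg's theorem [St, §6], the kernel of $\mathrm{St}_3(K)\to\mathrm{SL}_3(K)$ is generated by the symbols $h(\lambda)h(\mu)h(\lambda\mu)^{-1}$ of any one root. Their images in $E$ can be taken in the faithful group $\tilde S_0$, so they are trivial. Hence the even $V_i$ generate a faithful copy of $\mathrm{SL}_3(K)$.

**Step 2: if $n\in\tilde S_4$ lifts a reflection, then $nV_9n^{-1}=V_5$.**

Let $\tilde S_2\cong\mathrm{SL}_2(K)$ act on $K^2$, with $V_2$ the stabiliser of $e_1$ and $V_8$ the stabiliser of $e_2$. The group $V_2$ normalises $V_{[3,6]}$, so we may define
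$$A_v=gV_{[3,6]}g^{-1}\qquad\text{for } v=ge_1,\ g\in\tilde S_2 .$$
Let $R$ be the group generated by all the $A_v$. It is normalised by $\tilde S_2$, and $\pi(R)=U_{[3,7]}$.

The faithful group $V_{[3,7]}$ is normalised by $V_8$, and it contains each $A_{e_1+te_2}$ as a normal subgroup. By (2) it equals $A_{e_1}A_{e_1+te_2}$ whenever $t\ne0$. Conjugating, we get the following: for independent $v,w$, the product $A_vA_w$ is a group in which $A_u$ is normal for every $u$ on the affine line through $v$ and $w$.

In particular $A_w$ normalises $A_v$ if $w\notin Kv$. If $\lambda\ne0,1$, then $|K|\ge3$, and $\lambda v$ lies on an affine line through two independent vectors outside $Kv$. So $A_{\lambda v}$ also normalises $A_v$. Thus every $A_v$ is normal in $R$. The normal subgroup $C=R\cap\ker\pi$ meets each $A_v$ trivially, so it is central in $R$.

Put $Q=nV_{[7,11]}n^{-1}$. This group is faithful, with image $U_{[3,7]}$. By Step 1 it is normalised by $\tilde S_2$ and contains $V_4$ and $V_6$. It also contains $V_7$, because $V_4$ and $V_{10}$ centralise $V_7$.

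By (2), the group $U_{[3,7]}$ is generated by $U_4$, $U_6$ and the $S_2$-conjugates of $U_7$, which include $U_3$. So $Q$ is generated by $V_4$, $V_6$ and the $\tilde S_2$-conjugates of $V_7$. Therefore $Q\le R$ and $R=Q\times C$.

Consider the abelian group $R/Q$ as an $\tilde S_2$-module, written additively. Let $D$ be the image of $V_5$. Both $V_2$ and $V_8$ centralise $V_5$, so $\tilde S_2$ acts trivially on $D$.

Let $c$ be the image of the element of $V_3$ with parameter $a$. Then $V_2$ fixes $c$. By (2), the elements of $V_8$ change $c$ by the images of the elements of $V_5$ with parameters $ta^\#$, $t\in K$. Hence $g\mapsto gc-c$ takes values in $D$, and it is a homomorphism $\tilde S_2\to D$. It vanishes on $V_2$, and therefore on the conjugate group $V_8$.

Every element of $J$ has the form $ta^\#$, so $D=0$. Thus $V_5\le Q$. Now $V_5$ and $nV_9n^{-1}$ are subgroups of the faithful group $Q$ with the same image, so they are equal.

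**Step 3: any six consecutive $V_i$ generate a faithful group.** Apply Step 2 to $n^{-1}$, with all indices shifted by 6. This gives $nV_{11}n^{-1}=V_3$. So $n$ conjugates $V_6,V_7,\dots,V_{12}$ to $V_8,V_7,\dots,V_2$, and $V_{[2,8]}$ is faithful. By symmetry, $V_{[k-3,k+3]}$ is faithful for every odd $k$, which proves the claim.

**Step 4: Bruhat decomposition.** This step follows Steinberg's argument. We use the simple roots 3 and 8. The groups $\tilde S_3$ and $\tilde S_8$ are faithful. For $i=3,8$, let $H_i\le\tilde S_i$ be the lift of $T_i$, and let $n_i\in\tilde S_i$ lift a reflection.

The elements of $\langle H_i,n_i\rangle$ permute the $V_j$ as their images permute the $U_j$. For $j\ne i,i+6$, this holds because $\tilde S_i$ normalises the faithful groups $V_{[i+1,i+5]}$ and $V_{[i-5,i-1]}$. For $j=i$ or $i+6$, relation (2) gives an interval $I\ni j$ of six indices with $V_j\le\langle V_l:l\in I\setminus\{j\}\rangle$. The conjugate of $V_j$ therefore lies in the faithful group belonging to the image of $I$, where it is determined by its image in $G$.

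In particular, $H_3$ and $H_8$ normalise both $\tilde S_3$ and $\tilde S_8$. So $H=H_3H_8$ is a group, $[n_3,H_8]\le H_3$ and $[n_8,H_3]\le H_8$. Thus $H$ is normal in $N=\langle H,n_3,n_8\rangle$.

The element $n_8n_3n_8n_3n_8$ normalises $\tilde S_3$, so it commutes with $n_3$ modulo $H$. Hence $(n_3n_8)^6\in H$. It follows that $N/H$ is dihedral of order 12 and acts faithfully on $\Sigma$.

Put $B=HV_{[3,8]}$. The rank one decomposition $\tilde S_i=V_iH_i\cup V_in_iH_iV_i$ gives, as usual,
$$n_iBw\subseteq Bn_iwB\cup BwB\qquad(w\in N).$$
So $BNB$ is a group, and it contains every $V_j$.

Suppose $g\in BNB$ and $\pi(g)\in T$. The group $\pi(B)$ fixes the flag $\{x_5,x_6\}$, so $g\in B$. Since $U_{[3,8]}\cap T=1$, we get $g=h_3h_8$ with $h_i\in H_i$.

Finally, $T_3$ centralises $U_0$, while $T_8\cong K^\times$ acts faithfully on $U_0$ by (F4). So $\pi(g)=1$ forces $h_8=1$, and then $h_3=1$. ∎

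Step 4, applied to $E=G$, shows that $T=T_3T_8$. So the action of $T$ on $U_0$ is a surjection $T\to K^\times$ with kernel $T_3$. It maps $T_0$ onto $K^{\times2}$. Hence $T^\circ=T_0T_3$ is normal in $T$, and
$$T/T^\circ\cong K^\times/K^{\times2}.\tag{3}$$

**Proof of Theorem B.** Let $E$ be the group presented in the theorem. Since $[S_0,S_3]=1$, there is a natural homomorphism $E\to G$. It is onto, and $P_0,P_3$ are faithful subgroups of $E$.

Let $V_{-3},\dots,V_6$ be their root groups. Put $w=m_0m_3=m_3m_0$, and define $V_7=wV_1w^{-1}$ and $V_8=wV_2w^{-1}$. Since $m_3$ centralises $V_0$ and $m_0$ centralises $V_3$, we have $wV_iw^{-1}=V_{i+6}$ for all $0\le i\le3$. For these $i$ we also have
$$m_0V_im_0^{-1}=V_{6-i}\ \text{ in }P_3,\qquad m_3V_im_3^{-1}=V_{-i}\ \text{ in }P_0 .$$
It follows that $V_{[3,9]}=m_0P_0m_0^{-1}$ and $V_{[6,12]}=m_3P_3m_3^{-1}$. These groups are faithful, so Proposition 3 applies. ∎

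## 4. The complex $X_2$

Consider the bipartite graph in which a point is joined to the lines at distance 3 from it. Let $Y$ be the complex obtained by filling in all $G$-translates of the square $(x_0,x_3,x_6,x_9)$. These are the squares $(a,M,b,N)$ with $a$ opposite $b$ and $M\ne N$.

We first show that $\pi_1(X_2)\cong\pi_1(Y)$. Two points at distance 3 from a line $M$ are opposite exactly when their projections onto $M$ differ. So the points at distance 3 from $M$ span a complete multipartite graph, all of whose triangles are faces of $X_2$. By Lemma 1 we may attach a cone with apex $M$ over this graph, for every $M$. The original faces are now redundant. Each edge $ab$ can be eliminated in favour of a path $a,M,b$. The remaining relations say that the choice of $M$ does not matter, and these are the squares of $Y$.

Now let $Y'$ be the coset graph with vertex set $G/P_0T^\circ\sqcup G/P_3T^\circ$ and edge set $G/U_{[0,3]}T^\circ$. It is connected, since $P_0$ and $P_3$ generate $G$.

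By (F1), these three subgroups are normal in the corresponding stabilisers for $Y$, each with quotient $T/T^\circ$. So $Y'$ is a regular cover of the graph of $Y$, with group $T/T^\circ$. The edges represented by $1,\ m_0,\ m_0m_3=m_3m_0,\ m_3$ form a closed lift of the standard square. By transitivity, all lifts of all squares are closed. Filling them in makes $Y'$ a covering complex of $Y$.

Let $\tilde Y$ be the universal cover of $Y'$, and let $E$ be the group of all lifts of elements of $G$ to $\tilde Y$. There is an exact sequence
$$1\to\pi_1(Y')\to E\to G\to1 .$$
Lift the square above to $(\tilde x_0,\tilde x_3,\tilde x_6,\tilde x_9)$. The stabiliser of $\tilde x_k$ in $E$ maps isomorphically onto $P_kT^\circ$. An element fixing two adjacent vertices of the square has the same lift at both.

This defines lifts $V_i$ of the $U_i$ that satisfy the hypothesis of Proposition 3. It also defines a lift of $T^\circ$, which lies in $\tilde S_0\tilde S_3$. So $\langle V_i\rangle$ contains the stabilisers of $\tilde x_0$ and $\tilde x_3$. These generate $E$, because $E$ preserves the two parts of the connected bipartite graph $\tilde Y$ and is transitive on its edges.

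By Proposition 3, $\pi_1(Y')=1$. Hence $\pi_1(X_2)\cong T/T^\circ$, and (3) proves Theorem A(3). ∎

## 5. The complexes $X_0$ and $X_1$

Since $J\ne K$ forces $|J|\ge8$, the only hexagons with $|J|<7$ are $\mathsf H(\mathbb F_q)$ for $q=2,3,4,5$.

### 5.1 A discriminant for $\mathsf H(\mathbb F_q)$, $q$ odd

The points are the singular points of a 7-dimensional quadratic space with form $Q$ and bilinear form $\beta$. Two points are opposite exactly when they are not perpendicular. For a triad, let $\delta(a,b,c)$ be the square class of $\beta(a,b)\beta(b,c)\beta(c,a)$, which is half its Gram determinant.

A triad with centre $M$ spans a nondegenerate 3-space in $M^\perp$, isometric to $M^\perp/M$. By Witt's theorem, *all triads with a centre have the same class $\delta_0$.*

Fix opposite points with representatives $a,b$ such that $\beta(a,b)=1$, and put $W=\langle a,b\rangle^\perp$. The points opposite both are represented by
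$$c_w=a-Q(w)b+w,\qquad w\in W,\ Q(w)\ne0 .$$
We have
$$\beta(a,c_w)=-Q(w),\qquad\beta(b,c_w)=1,\qquad\beta(c_w,c_u)=-Q(w-u).\tag{4}$$

### 5.2 Proof of Theorem A(1)

Suppose $|J|\ge4$. We claim that any four points have a common opposite point. Choose a point $d$ maximising the sum of its distances to the four. If $d$ is not opposite one of them, say $a$, take a line through $d$ on which $d$ is the point nearest to $a$. This line has at least five points, so one of them is nearest to none of the four. That point has a larger sum of distances, a contradiction.

Coning from such points shortens every path of length 3 and contracts every cycle of length at most 4. So $X_0$ is simply connected.

In the remaining cases we use that $\pi_1(X_0)$ is a quotient of $\pi_1(X_2)$. For $q=2$ this group is trivial.

For $q=3$ it has order 2. Fix a representative vector for each point. The square class $\delta_0\beta(a,b)$ defines a cocycle on $X_2$. By (4), some triad has $\delta\ne\delta_0$. The cocycle is nontrivial on this triad, so the triad represents the nontrivial element of $\pi_1(X_2)$. It bounds a face in $X_0$, so $\pi_1(X_0)=1$. ∎

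### 5.3 Proof of Theorem A(2)

For $\mathsf H(\mathbb F_4)$ the statement is [GHPV, Proposition 4.2], by Lemma 2. In the other cases, by part 1, it suffices to show that every triad $\{a,b,c\}$ with a centre $M$ is null-homotopic in $X_1$.

**Case $|J|\ge7$.** Choose a line $N_{ab}\ne M$ at distance 3 from $a$ and $b$. Choose $N_{bc}$ and $N_{ca}$ likewise. All three are opposite $M$.

Choose a point $m$ on $M$ different from the projections of $a,b,c$. Each of the three lines is at distance 3 from exactly one point collinear with $m$. So there is a point $e$ collinear with $m$, not on $M$, at distance 5 from all three lines. It is opposite $a$, $b$ and $c$.

Take a line $L\ne em$ through $e$, and consider its $|J|$ points $d\ne e$. At most three of them fail to be opposite all of $a,b,c$.

Suppose $\{a,b,d\}$ is a triad with centre $N$. Then $N\ne M$, since $d$ is at distance 5 from $M$. The group $U_M$ fixes $a,b,e$, and $N=uN_{ab}$ for some $u\in U_M$. So $u^{-1}d$ is the unique point $d_0$ that is collinear with $e$ and at distance 3 from $N_{ab}$. Since $U_M$ acts freely on the lines through $e$ other than $em$, the orbit $U_Md_0$ contains at most one point of $L$.

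Thus each of the three pairs excludes at most one more point $d$. At most six points are excluded in total. For any other $d$, the sets $\{a,b,d\}$, $\{b,c,d\}$, $\{c,a,d\}$ are triads without a centre. These faces contract $\{a,b,c\}$.

**Case $J=K=\mathbb F_q$, $q$ odd.** Use the notation of §5.1, and put $\Omega=\{w\in W:-Q(w)\in\delta_0\}$. Call $w,u\in\Omega$ *adjacent* if $-Q(w-u)$ is nonzero and not in $\delta_0$.

For adjacent $w,u$, formula (4) shows that $\{a,c_w,c_u\}$ and $\{b,c_w,c_u\}$ are triads with $\delta\ne\delta_0$. They are faces of $X_1$, so the paths $a,c_w,b$ and $a,c_u,b$ are homotopic.

The graph on $\Omega$ is connected. Indeed, let $w,w'\in\Omega$ be independent. Their common perpendicular in $W$ has dimension 3 and a radical of dimension at most 1, so it contains a nondegenerate plane. On each coset of that plane, $Q$ takes every value in $\mathbb F_q$. We can therefore prescribe $Q(u)$, $\beta(u,w)$ and $\beta(u,w')$ freely, which gives a common neighbour $u$. Dependent vectors are connected through an element of $\Omega$ perpendicular to them.

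So all paths $a,c_w,b$ with $w\in\Omega$ are homotopic. Take two lines at distance 3 from $a$ and $b$, and a third point $c'$ at distance 3 from both lines. The triad $\{a,b,c'\}$ has two centres, so it is a face of $X_1$. Both $c$ and $c'$ have the form $c_w$ with $w\in\Omega$. Hence $\{a,b,c\}$ is null-homotopic. ∎

## 6. The complex $X_3$

### 6.1 Reduction to the collinearity graph

The next lemma extends the octahedron argument of [GHPV, Lemma 4.5] to all Moufang hexagons.

**Lemma 4.** *If $a,b,c$ are pairwise at distance 4 and are all collinear with a point $x$, then the cycle $abc$ is null-homotopic in $X_3$.*

*Proof.* Choose $y_0$ opposite $x$ and at distance 4 from $a$ and $b$. Let $M$ be the middle line of the geodesic from $x$ to $y_0$ that starts with the line $xc$. The group $U_M$ fixes $x$ and $y_0$, so it contains an element taking $a$ to $b$.

In the same way, there is a line $M'$ at distance 3 from $x$ and meeting $xb$, such that an element of $U_{M'}$ takes $a$ to $c$. After applying an element of $G$, we may assume $(M,x,M')=(x_0,x_3,x_6)$. Then $a,b,c$ lie in one $S_0$-orbit.

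In the model (F4), write $x=\langle e_3\rangle$, $y=x_9=\langle e_3^*\rangle$ and $S_0=\mathrm{SL}(W)$, where now $W=\langle e_1,e_2\rangle$. Extend functionals on $W$ by zero on $e_3$.

If $a\in\Delta_0$, then $a,b,c$ are at distance 4 from $y$, and the cone from $y$ consists of faces. So assume $a\notin\Delta_0$.

The line $xa$ is a flag $(e_3,f_1)$. The group $S$ is transitive on pairs of nonzero vectors $(v,f)$ with $f(v)=0$. The stabiliser of such a pair is unipotent and fixes the corresponding line pointwise. So
$$p(ge_3,gf_1)=ga\qquad(g\in S)$$
defines a point $p(v,f)\notin\Delta_0$ on the line $(v,f)$. We claim:

$(*)$ *If $f(v')=-f'(v)\ne0$, then $p(v,f)$ and $p(v',f')$ lie on opposite lines and are at distance 4.*

The two flags are opposite. Their transvection groups generate a group containing an element $n$ with $nv=v'$ and $nv'=-v$, and this element satisfies $nf=f'$. By (F3), $n$ fixes the midpoints of all geodesics between the two lines. So it maps each point of the first line to its projection on the second. This proves $(*)$.

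The points $a,b,c$ are $p_i=p(e_3,f_i)$ for $i=1,2,3$, with the $f_i\in W^*$ pairwise independent. For $0\ne w\in W$ put
$$\varphi_w=\det(w,\cdot)-e_3^*,\qquad q(w)=p(w,\varphi_w).$$
By $(*)$, the point $q(w)$ is at distance 4 from $p_i$ if $f_i(w)=1$, and from $q(w')$ if $w,w'$ are independent.

For $\{i,j,k\}=\{1,2,3\}$, define $w_k$ by $f_i(w_k)=f_j(w_k)=1$, and put $q_k=q(w_k)$. Then $\{p_i,p_j,q_k\}$ is a face, because $q_k$ is not collinear with $x$.

If two of the $w_k$ are dependent, then all three are equal, and we have a cone. Otherwise the $p_i$ and $q_i$ span an octahedron, and we must contract its four other triangles.

The point $y$ is at distance 4 from each $q_k$, through the three distinct points $\langle w_k\rangle$. So the cone from $y$ contracts $q_1q_2q_3$.

It remains to show that $\{p_i,q_j,q_k\}$ is a face. Suppose a point $r$ is collinear with all three. Then $r$ is at distance 3 from the pairwise opposite lines
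$$N_i=(e_3,f_i),\qquad N_j=(w_j,\varphi_{w_j}),\qquad N_k=(w_k,\varphi_{w_k}).$$
Since $f_i(w_j-w_k)=0$, the functional $\varphi_{w_j}-\varphi_{w_k}$ is a nonzero multiple of $f_i$. So the point $z=\ker\varphi_{w_j}\cap\ker\varphi_{w_k}$ of $\Delta_0$ is also at distance 3 from all three lines. We have $r\ne z$, because the projection $q_j$ of $r$ onto $N_j$ is not in $\Delta_0$.

Now $y$ is at distance 3 from $N_j$ and $N_k$. By the regulus property it is at distance 3 from $N_i$. This is impossible, since $N_i$ contains the point $x$ opposite $y$. ∎

Let $C$ be the collinearity graph of $\Delta$, with a hexagonal face attached for each apartment.

**Lemma 5.** *The group $\pi_1(X_3)$ is isomorphic to the subgroup of $\pi_1(C)$ consisting of loops of even length.*

*Proof.* For each point $x$, attach to $X_3$ a cone with a new apex $x^*$ over the graph of points collinear with $x$. By Lemmas 1 and 4, this does not change $\pi_1$.

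Each edge $ab$ of $X_3$ lies in exactly one cone, and we eliminate it in favour of the path $a,x^*,b$. What remains is the bipartite double cover of the collinearity graph. The two faces of $X_3$ in an apartment become the two lifts of its hexagon. ∎

### 6.2 Collinear triples

A *triple at $b$* is an ordered triple $(b,x,y)$ of distinct points of one line. We write $[b,x,y]$ for the loop $b,x,y,b$.

Let $A_b$ be the group generated by all $U_M$ with $M$ at distance 3 from $b$. Its orbits on the triples at $b$ are called *classes*. The group $G$ maps classes to classes.

**Lemma 6.** *Each class at $b$ is represented on each line through $b$. On a line $J\cup\{\infty\}$, a complete invariant of the class of $(\infty,x,y)$ is $K^\times(x-y)$. For $p\in J$, a complete invariant of the class of $(p,x,y)$ is*
$$K^\times\big((x-p)^{-1}-(y-p)^{-1}\big),\qquad\text{where }\infty^{-1}=0 .$$

*Proof.* Take $b=x_3$ and the line $x_2$. The group $A_b$ is the normal closure of $U_0$ in $P_3$. It contains $S_0$, which is transitive on the lines through $b$.

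The stabiliser of $x_2$ in $P_3$ is $U_{[0,5]}T_0$, and it induces the maps $x\mapsto\lambda x+j$. All these maps are induced by $A_b$, because $A_b$ contains $T_0$ and the commutators $[u_1(a),u_6(1)]$ of (2). This proves the statement at $\infty$. The statement at $p$ follows by (F5). ∎

In particular, $(b,x,y)$ and $(b,y,x)$ lie in the same class. Also, for any given point $c$ collinear with $b$, every class at $b$ contains a triple $(b,c,x)$.

Let $Z$ be the collinearity graph with 2-cells imposing only the following relations:

**(R)** $[b,x,y]=[b,x',y']$ whenever the two triples lie in the same class.

Let $Z_L$ be the part of $Z$ supported on a line $L$. Then
$$\pi_1(Z_L,\infty)\cong\Pi(J).\tag{5}$$
To see this, take the edges at $\infty$ as a spanning tree. By (R) at $\infty$, the edge from $x$ to $y$ represents an element $\sigma(x-y)$, subject to the first two relations in (1). The loop $[0,x,y]$ is $\sigma(x)\sigma(x-y)\sigma(y)$ and has invariant $x^{-1}-y^{-1}$. The loops $[0,u,\infty]$ and $[0,\infty,u]$ equal $\sigma(u)$ and have invariant $u^{-1}$. So (R) at 0 is the third relation in (1). By translation, the other points give the same relations.

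**Proposition 7.** $\pi_1(C)\cong\Pi(J)$.

*Proof.* Let $L,L'$ be opposite lines, with projection $x\mapsto x'$ from $L$ to $L'$. Three distinct points $p,q,r$ of $L$ determine a prism in the collinearity graph. Its ends are $[p,q,r]$ and $[p',q',r']$, and its three sides are hexagons of apartments. Consider the identity

**(P)** moving the base point of $[p,q,r]$ along the geodesic from $p$ to $p'$ gives $[p',q',r']$.

If all three sides are null-homotopic, then (P) holds. If (P) holds and two sides are null-homotopic, then so is the third.

**Step 1: (R) holds in $C$.** Let $(b,x,y)$ be a triple on $L$, let $M$ be at distance 3 from $b$, and let $u\in U_M$. If $M$ meets $L$, then $u$ fixes the triple.

Otherwise, extend the path from $L$ through $b$ to $M$ by two steps, to a line $L'$ opposite $L$. Then $u$ fixes $L'$ pointwise and fixes the path from $b$ to $L'$. Identity (P) for $L,L'$ and for $uL,L'$ gives $[b,x,y]=[b,ux,uy]$.

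So $\pi_1(C)$ is the quotient of $\pi_1(Z)$ by the hexagons.

**Step 2: there is an exact sequence**
$$1\to\Pi(J)\to\pi_1(Z,b)\to\pi_1(\Delta,b)\to1,\tag{6}$$
**whose kernel is generated by the loops $[b,x,y]$.** Here $\Delta$ denotes the incidence graph, and the map sends an edge $xy$ to the path through the line $xy$.

The kernel is the fundamental group of the complex built like $Z$ over the universal covering tree of $\Delta$. Build a finite connected part of this complex by adding one line at a time. A new line $L'$ meets the previous part in a single point $p$, which lies on an earlier line $L$.

By van Kampen's theorem, we adjoin $\pi_1(Z_{L'},p)$ and identify its generators, class by class, with those of $\pi_1(Z_L,p)$. This identification is an isomorphism between the two groups, since it is induced by an element of $A_p$ taking $L'$ to $L$. So the fundamental group does not change. Taking the direct limit and using (5) gives (6).

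**Step 3: in $Z$, identity (P) holds, and hexagons through $b$ centralise $\Pi(J)$.** Moving the base point along an edge $bc$ takes $[b,c,x]$ to $[c,x,b]=[c,b,x]$.

By transitivity we may work in $\Sigma$. Put $b_i=x_{2i+1}$, and choose a reflection $n_i\in S_{2i-2}\le A_{b_i}$. It is a monomial matrix that fixes $b_i$ and interchanges $b_{i-1}$ and $b_{i+1}$. By induction, moving the base point along $b_0,\dots,b_k$ takes
$$[b_0,b_1,x]\quad\text{to}\quad[b_k,\,b_{k+1},\,n_k\cdots n_1x].$$
By (F4) and Lemma 6, diagonal matrices preserve each class at each $b_i$.

The product $n_6\cdots n_1$ is diagonal. So the hexagon centralises every generator of $\Pi(J)$.

The product $n_3n_2n_1$ is a diagonal matrix times $n_2$. Since $n_2\in\langle U_2,U_8\rangle$, it induces the projection from the line $x_2=b_0b_1$ to the line $x_8=b_3b_4$, by (F3). So moving $[b_1,b_0,x]$ along $b_1,b_2,b_3$ gives $[b_3,b_4,x']$. This is (P).

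**Step 4: the quotient by the hexagons.** Fix a flag $\gamma$ containing $b$. Deleting from $\Delta$ the edges opposite $\gamma$ leaves a spanning tree. So the apartments containing $\gamma$ form a free basis of $\pi_1(\Delta,b)$.

Let $F\le\pi_1(Z,b)$ be generated by the corresponding hexagons. By (6) and Step 3,
$$\pi_1(Z,b)=\Pi(J)\times F .$$
It remains to show that the hexagon of every apartment $\Sigma'$ is trivial modulo $F$. We use induction on the gallery distance from $\gamma$ to $\Sigma'$. The case of distance 0 holds by definition.

If the distance is positive, there is an edge at a vertex $v$ of $\Sigma'$ that is closer to $\gamma$ than every edge of $\Sigma'$. Extend it to a geodesic from $v$ to the vertex of $\Sigma'$ opposite $v$. With the two halves of $\Sigma'$, this geodesic forms two apartments. Their hexagons are trivial by induction.

If $v$ is a point, the hexagon of $\Sigma'$ is their product. If $v$ is a line, the three hexagons are the sides of a prism, and (P) applies. This completes the induction. ∎

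The generators $\sigma(x)$ are loops of length 3. So Lemma 5 and Proposition 7 give $\pi_1(X_3)\cong\Pi^+(J)$.

### 6.3 The group $\Pi^+(J)$

If $J=K$, all the $\sigma(x)$ are equal, so $\Pi^+(J)=1$.

**Nontriviality for $J\ne K$.** The rule $(b,c,x)\mapsto(c,b,x)$ induces a bijection from the classes at $b$ to the classes at $c$. For $b=\infty$ it is $K^\times u\mapsto K^\times u^{-1}$ on invariants.

Composing these bijections around $[b,x,y]$ gives a permutation of the classes at $b$. The construction is $G$-equivariant, and $A_b$ fixes every class at $b$. So this permutation depends only on the class of $(b,x,y)$. Therefore $\Pi(J)$ acts on the set $J^\times/K^\times$.

We compute the action of $\sigma(j)=[\infty,0,j]$. The class $u$ at $\infty$ becomes the class $u^{-1}$ at 0. For $u\ne-j$, this class contains $(0,j,y)$, where Hua's identity gives
$$y=(j^{-1}+u^{-1})^{-1}=j-\mathcal U_j(j+u)^{-1}.$$
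The triple $(j,0,y)$ has invariant $(y-j)^{-1}+j^{-1}=-\mathcal U_j^{-1}u$. Returning to $\infty$ gives $\mathcal U_ju^{-1}$. For $u=-j$ we have $y=\infty$, and the result is the same. Thus $\sigma(j)$ acts by
$$K^\times u\mapsto K^\times\,\mathcal U_ju^{-1}.$$

So $\Pi^+(J)$ induces every $\mathcal U_j$ on $J^\times/K^\times$. If $j\notin K$, then $\mathcal U_j1=j^2\notin K$, since $K(j)$ is a cubic extension. Hence $\Pi^+(J)\ne1$.

**Cubic fields.** Let $J/K$ be a cubic field extension. The relations (1) show that
$$\sigma(y_1)\sigma(y_2)\cdots\sigma(y_{2r})\ \longmapsto\ y_1y_2^{-1}\cdots y_{2r-1}y_{2r}^{-1}$$
defines a homomorphism $\Pi^+(J)\to J^\times/K^\times$. We construct its inverse.

Suppose $x,y,z$ are pairwise $K$-independent and lie in a common 2-dimensional subspace. After rescaling, $y=x-z$. Then (1) gives
$$\sigma(x)\sigma(y)=\sigma(xz/y)\,\sigma(z).\tag{7}$$

For $\theta\in J\setminus K$, put $f_\theta(y)=\sigma(\theta y)\sigma(y)$. Let $D_\theta$ be the subgroup of all $d\in J^\times$ such that $f_\theta(dy)=f_\theta(y)$ for every $y$. It contains $K^\times$. By (7) it contains $\lambda+\mu\theta$ for all $\lambda,\mu\in K^\times$.

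Since $f_{\theta^{-1}}(\theta y)=f_\theta(y)^{-1}$, we have $D_\theta=D_{\theta^{-1}}$. So $D_\theta$ contains $(1+\theta)/(1+\theta^{-1})=\theta$, and hence every nonzero element of $K+K\theta$.

For any $d\in J^\times$, the planes $K+K\theta$ and $d(K+K\theta)$ meet nontrivially, because $\dim_KJ=3$. So $d$ is a quotient of two elements of $K+K\theta$. (This device is familiar from the Bass–Tate study of $K_2$ of field extensions.) Thus $D_\theta=J^\times$.

Consequently $\sigma(x)\sigma(y)=h(x/y)$ for some function $h$ on $J^\times/K^\times$. Since $h(x/y)h(y/z)=h(x/z)$, this function is a homomorphism. It is the required inverse, and Theorem A(4) is proved. ∎
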